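\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\O{\Omega}
\def\W{\mathcal{W}}
\let\e=\varepsilon
\let\ol=\overline
\let\ul=\underline

\begin{document}

\title{\bf A short proof of the Floquet characterization of\\
parabolic generalized principal eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berestycki, Nadin and Rossi attached six generalized principal eigenvalues to a linear parabolic operator on a bounded Lipschitz domain. They proved that each of them is, up to sign, a growth rate of the positive entire solution of the Dirichlet problem. We give a short proof of this result under the same hypotheses. It rests on the Aleksandrov--Bakel'man--Pucci estimate and the interior Harnack inequalities. We invoke neither a boundary Harnack principle nor exponential separation, and we solve no auxiliary problem. We then show that the eigenvalues are the same whether or not the test functions are required to have Sobolev regularity up to the boundary.
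\end{abstract}

\tableofcontents

\section{State of the art}

This note concerns the Dirichlet problem for the operator
$$P=\partial_t-a_{ij}(t,x)\partial_{ij}-b_i(t,x)\partial_i-c(t,x),\qquad t\in\R,\ x\in\O\subset\R^N,$$
where $N\geq1$ and repeated indices are summed. Our standing hypotheses are those of \cite{BNR}:
\begin{equation}\label{H}\tag{H}
\left\{\begin{array}{l}
\O\text{ is a bounded Lipschitz domain},\\[2pt]
a_{ij},b_i,c\in L^\infty(\R\times\O),\quad a_{ij}\in\mathcal C^0(\R\times\O),\\[2pt]
a_{ij}(t,x)\xi_i\xi_j\geq\alpha|\xi|^2\ \text{ for some $\alpha>0$ and all $t,x,\xi$}.
\end{array}\right.
\end{equation}

\subsection{Floquet bundles and generalized principal eigenvalues}

When the coefficients depend arbitrarily on time, the principal eigenvalue has two substitutes. The first is dynamical. The Dirichlet problem has a positive entire solution $u_P$, unique up to a factor, which spans the {\em principal Floquet bundle}; see \cite{HPS} and, for more general domains, \cite{Hus}. Its growth rates over long time intervals form the {\em principal spectrum} \cite{MS}.

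The second is defined by sub- and supersolutions. It goes back to \cite{BNV,BR} for elliptic operators and was introduced for parabolic ones by Berestycki, Nadin and Rossi \cite{BNR}. Their main result, \cite[Theorem 2.3]{BNR}, identifies two such quantities with the endpoints of the principal spectrum, up to sign. Its companions, \cite[Theorems 2.5 and 2.6]{BNR}, deal with four others. Related sub- and supersolution bounds for Floquet exponents, in smooth domains with Neumann conditions, appear in \cite{LLW}.

To our knowledge, the only proof of the characterization is the one in \cite{BNR}. It compares a test function with $u_P$ by solving a Cauchy--Dirichlet problem and then applying the Harnack inequality for quotients of solutions \cite[Theorem 2.1]{HPS}. It also calls on the boundary Harnack inequality and on the two-sided bound \cite[Corollary 3.10]{HPS}. The test functions are built from a variational formula for ``global growth-rates'', extending one in \cite{NR}. This formula is applied once the H\"older continuity of $\ln\|u_P(t,\cdot)\|_{L^\infty(\O)}$ has been derived from global Sobolev estimates.

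\subsection{Aims of this note}

We prove the three theorems directly from two textbook estimates, Theorems \ref{thm:ABP} and \ref{thm:KS} below. The main point is that test functions need only be compared with $u_P$ {\em in norm}, so that quotients near $\partial\O$ never have to be controlled. Subtract from a subsolution a multiple of $u_P$ which dominates it away from the boundary. The positive part of the difference lives in a thin layer, so its size relative to $u_P$ is halved in one unit of time. This bounds the growth of every subsolution by that of $u_P$, and the estimate for supersolutions follows from it. In the opposite direction, a moving average of $\ln\|u_P(t,\cdot)\|_{L^\infty(\O)}$ gives the test functions explicitly.

Several ingredients are borrowed. Lemma \ref{lem:cut} is the usual proof of the local maximum principle \cite[Chapter VII]{Lie}, with a cut-off in time only. Lemma \ref{lem:u} is a known estimate of Carleson type \cite{Gar,HPS}, and our proof follows De Silva and Savin \cite[Lemma 2.6]{DS}. Lemma \ref{lem:layer} is a form of the maximum principle in sets of small measure \cite{BNV}. The subtraction argument is akin to the ``almost positivity'' iteration of \cite{DS}, but it runs in time, at a fixed scale. Bounds like those of Proposition \ref{pro:comp} can also be drawn from the theory of \cite{HPS,Hus}. Moving (Steklov) averages are classical in the study of Lyapunov exponents \cite{BVGN}, and the test functions used for Theorem \ref{thm:four} are essentially those of \cite{BNR}. Our contribution is the short route through these ideas.

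\medskip

\textbf{Organization of the paper.}
The results are stated in Section \ref{sec:def} and proved in Sections \ref{sec:tools} and \ref{sec:proofs}. Section \ref{sec:reg} settles a point about the regularity of the test functions which is taken for granted in \cite{BNR}.

\section{Definitions and statement of the results}\label{sec:def}

\subsection{The generalized principal eigenvalues}

For an interval $J$, let $\W(J)$ be the set of functions that are continuous on $J\times\ol\O$ and belong to $W^{1,2}_{N+1,\mathrm{loc}}$ in the interior of $J\times\O$. Differential inequalities hold almost everywhere. We abbreviate $\|\phi(t,\cdot)\|_{L^\infty(\O)}$ to $\|\phi(t)\|$.

Let $I$ be $\R$, $\R^+=(0,+\infty)$ or $\R^-=(-\infty,0)$, and fix an open ball $B\Subset\O$. A {\em test function} is an element of $\W(I)$ which is positive in $I\times\O$. It may be subject to the conditions
$$(b)\quad\sup_{I\times\O}\phi<+\infty,\qquad\qquad(p)\quad\inf_{I\times B}\phi>0.$$
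With $*$ standing for $b$, for $p$, or for both, set
\begin{align*}
\mu_*(I)&:=\inf\{\lambda:\ \text{some test function satisfies }(*),\ P\phi\leq\lambda\phi,\ \phi=0\text{ on }I\times\partial\O\},\\
\lambda_*(I)&:=\sup\{\lambda:\ \text{some test function satisfies }(*),\ P\phi\geq\lambda\phi\}.
\end{align*}
In \cite{BNR}, test functions are taken in the smaller class
$$\W_{\rm reg}(I):=\bigcup_{r>N+1}W^{1,2}_{r,\mathrm{loc}}(I\times\ol\O)\ \subset\ \W(I).$$
All the results below hold for either class.

\subsection{Their relation with the Floquet bundle}

Let $u=u_P\in\W(\R)$ be the nonnegative solution of
$$Pu=0\ \text{ in }\R\times\O,\qquad u=0\ \text{ on }\R\times\partial\O,\qquad\|u(0)\|=1.$$
Its existence and uniqueness \cite[Theorem 2.6]{HPS} serve only to give a meaning to the statements, since our proofs apply to any such solution. If $P$ is given only on a half-line, any extension satisfying \eqref{H} may be used. Put
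$$m(t):=\|u(t)\|,\qquad\beta(t):=\ln m(t).$$

\begin{theorem}[{\cite[Theorem 2.3]{BNR}}]\label{thm:main}
Assume \eqref{H} and let $I$ be $\R$, $\R^+$ or $\R^-$. The following limits exist and are finite, and
$$\mu_{b,p}(I)=-\lim_{T\to+\infty}\ \inf_{s,s+T\in I}\frac{\beta(s+T)-\beta(s)}T,\qquad
\lambda_{b,p}(I)=-\lim_{T\to+\infty}\ \sup_{s,s+T\in I}\frac{\beta(s+T)-\beta(s)}T.$$
\end{theorem}

\begin{corollary}[{\cite[Corollary 2.4]{BNR}}]\label{cor}
One has $\mu_{b,p}(\R)=\max_\pm\mu_{b,p}(\R^\pm)$ and $\lambda_{b,p}(\R)=\min_\pm\lambda_{b,p}(\R^\pm)$.
\end{corollary}

\begin{theorem}[{\cite[Theorems 2.5 and 2.6]{BNR}}]\label{thm:four}
Assume \eqref{H}. Let $\ul\beta_\pm$ and $\ol\beta_\pm$ be the lower and upper limits of $\beta(t)/t$ as $t\to\pm\infty$. Then
\begin{align*}
\mu_p(\R)&=\mu_p(\R^+)=-\ul\beta_+,&\lambda_b(\R)&=\lambda_b(\R^+)=-\ol\beta_+,\\
\mu_b(\R)&=\mu_b(\R^-)=-\ul\beta_-,&\lambda_p(\R)&=\lambda_p(\R^-)=-\ol\beta_-.
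\end{align*}
\end{theorem}

\begin{remark}\label{rk:class}
As in \cite{BNR}, our test functions are products of $u$ with functions of $t$. Hence Sections \ref{sec:tools} and \ref{sec:proofs} prove the results for $\W$, and also for $\W_{\rm reg}$ whenever $u\in\W_{\rm reg}(\R)$. This last property is used implicitly in \cite{BNR}. It can fail under \eqref{H}, for instance for the heat operator in a polygon with a re-entrant corner. The sole purpose of Section \ref{sec:reg} is to do without it.
\end{remark}

\section{Technical tools}\label{sec:tools}

Constants are independent of time and may change from line to line. We write $d(x):=\mathrm{dist}(x,\partial\O)$. A {\em subsolution on} $[s,t]$ is a function $z\in\W([s,t])$, of any sign, with $Pz\leq0$ in $(s,t)\times\O$ and $z\leq0$ on $[s,t]\times\partial\O$.

\subsection{Two classical estimates}

Both of the following results can be found in \cite[Chapter VII]{Lie}. The second is usually stated on cylinders, and the form below follows by a finite chain of them.

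\begin{theorem}[Aleksandrov--Bakel'man--Pucci estimate \cite{Kry,Tso}]\label{thm:ABP}
Let $0<t-s\leq1$. If $z\in\W([s,t])$ is nonpositive on $\{s\}\times\O$ and on $[s,t]\times\partial\O$, then
$$\sup_{(s,t)\times\O}z\leq C\|(Pz)^+\|_{L^{N+1}((s,t)\times\O)}.$$
\end{theorem}

This contains the maximum principle: every subsolution on $[s,t]$ satisfies
\begin{equation}\label{MP}
\|z^+(t)\|\leq e^{\|c\|_\infty(t-s)}\|z^+(s)\|.
\end{equation}

\begin{theorem}[Interior Harnack inequalities \cite{KS}]\label{thm:KS}
Let $K$ be a compact subset of a bounded domain $D$, and let $t_0<t_1<t_2<t_3<t_4$. Let $v\geq0$ be continuous on $(t_0,t_4]\times D$ and of class $W^{1,2}_{N+1,\mathrm{loc}}$ in its interior.
\begin{enumerate}
\item[(i)] If $Pv=0$, then $\sup_{[t_1,t_2]\times K}v\leq C\inf_{[t_3,t_4]\times K}v$.
\item[(ii)] If $Pv\geq0$ and $B\subset K$ is a ball, then $\inf_{[t_1,t_2]\times B}v\leq C\inf_{[t_3,t_4]\times K}v$.
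\end{enumerate}
The constant depends only on $N$, $\alpha$, the bounds on the coefficients, the differences $t_i-t_j$, and the sets involved up to a common rigid motion.
\end{theorem}

\subsection{A Harnack inequality for the Floquet bundle}

\begin{lemma}\label{lem:cut}
For every $k\geq1$ there is $C_k$ such that every subsolution $z$ on $[s,s+1]$ satisfies
$$\|z^+(s+1)\|\leq C_k\big\|(z^+)^{1/k}\big\|^k_{L^{N+1}((s,s+1)\times\O)}.$$
\end{lemma}

\begin{proof}
Let $y:=(t-s)^kz$ and $Y:=\sup y^+$, and suppose that $Y>0$. We have
$$Py\leq k(t-s)^{k-1}z^+\leq kY^{1-1/k}(z^+)^{1/k}.$$
Theorem \ref{thm:ABP} gives $Y\leq CkY^{1-1/k}\|(z^+)^{1/k}\|_{L^{N+1}}$. Divide by $Y^{1-1/k}$ and raise to the power $k$.
\end{proof}

We use two standard properties of bounded Lipschitz domains. First, $d^{-1/2}\in L^1(\O)$. Second, there are $\sigma,h\in(0,1)$ such that each $x\in\O$ admits a unit vector $e$ with
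\begin{equation}\label{cone}
B_{\sigma r}(x+re)\subset\O\qquad\text{for all }0<r\leq h.
\end{equation}

\begin{lemma}\label{lem:u}
For every compact set $K\subset\O$ there is $C_K\geq1$ such that
\begin{equation}\label{uK}
m(s)\leq C_K\,u(t,y)\qquad\text{for all }y\in K,\ |t-s|\leq1.
\end{equation}
Consequently $u>0$ in $\R\times\O$, the function $\beta$ is continuous, and
\begin{equation}\label{beta}
|\beta(t)-\beta(s)|\leq C(1+|t-s|)\qquad\text{for all }s,t\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\tau,x)\in[t-4,t-3]\times\O$, take $e$ from \eqref{cone}, and set $g(r):=u(\tau+r^2,x+re)$. For $r\leq1$, the function $(t',x')\mapsto u(\tau+r^2t',x+rx')$ solves an equation whose coefficients obey the same bounds as those of $P$. We apply Theorem \ref{thm:KS}(i) to it, first in the $\sigma$-neighborhood of the segment $[e,2e]$ and then in the ball $B_2(0)$. This gives
$$g(r)\leq Cg(2r)\quad\text{if }r\leq h/2,\qquad\qquad u(\tau,x)\leq Cg(r)\quad\text{if }r\leq\min\{h,d(x)/2\}.$$
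Take $r=2^{-n}h$, where $n\geq0$ is the least integer for which $r\leq d(x)/2$. Then
$$u(\tau,x)\leq C^{n+1}g(h)\leq C'd(x)^{-\gamma}g(h),$$
with $C',\gamma>0$ independent of $(\tau,x)$. Since $d(x+he)\geq\sigma h$ and $t-4\leq\tau+h^2\leq t-2$, Theorem \ref{thm:KS}(i) in $\O$ yields $g(h)\leq C_Ku(t,y)$. Therefore
$$u\leq C_K\,d^{-\gamma}\,u(t,y)\qquad\text{in }[t-4,t-3]\times\O.$$
Fix $k$ so large that $d^{-\gamma/k}\in L^{N+1}(\O)$. Lemma \ref{lem:cut} gives $m(t-3)\leq C_Ku(t,y)$, and \eqref{uK} follows from \eqref{MP}. The other assertions are obtained by iterating \eqref{uK}, since $m$ is continuous and $m(0)=1$.
\end{proof}

\subsection{Comparison with the Floquet bundle}

We measure a subsolution $z$ against $u$ through the ratio
$$q_z(t):=\frac{\|z^+(t)\|}{m(t)}.$$

\begin{lemma}\label{lem:layer}
For every $\e>0$ there is a compact set $K_\e\subset\O$ with the following property. If $z$ is a subsolution on $[s,s+1]$ and $z\leq0$ in $[s,s+1]\times K_\e$, then $q_z(s+1)\leq\e\,q_z(s)$.
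\end{lemma}

\begin{proof}
Lemma \ref{lem:cut} with $k=1$, together with \eqref{MP} and \eqref{beta}, gives
$$q_z(s+1)\leq C\,|\O\setminus K_\e|^{\frac1{N+1}}\,q_z(s),$$
where $C$ does not depend on $K_\e$. Choose $K_\e$ so that $|\O\setminus K_\e|$ is small.
\end{proof}

The next statement is the core of the argument.

\begin{proposition}\label{pro:comp}
There are constants $M,M'$, independent of $s$ and $t$, such that the following hold.
\begin{enumerate}
\item[(i)] Every subsolution $z$ on $[s,t]$ satisfies $q_z(t)\leq Mq_z(s)$.
\item[(ii)] Let $t\geq s+3$. If $v\in\W([s,t])$ satisfies $v\geq0$, $Pv\geq0$, and $v\geq1$ in $[s,s+1]\times B$, then $m(t)\leq M'm(s)\|v(t)\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $T\geq1$, let $M_T$ be the best constant in (i) among all subsolutions on all intervals of length at most $T$. It is finite by \eqref{MP} and \eqref{beta}. Let $K:=K_{1/2}$, and let $z$ be a subsolution on $[s,t]$ with $1<t-s\leq T$ and $q_z(s)\leq1$. By \eqref{uK},
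$$z\leq M_1m\leq M_1C_Ku\qquad\text{in }[s,s+1]\times K.$$
Hence Lemma \ref{lem:layer} applies to the subsolution $\tilde z:=z-M_1C_Ku$ and gives $q_{\tilde z}(s+1)\leq1/2$. Thus
$$q_z(t)\leq M_1C_K+q_{\tilde z}(t)\leq M_1C_K+\tfrac12M_T.$$
This bound is trivially true for $t-s\leq1$ as well. By homogeneity, $M_T\leq M_1C_K+M_T/2$. So $M:=2M_1C_K$ works for every $T$.

(ii) Let $K:=K_{1/(2M)}\cup\ol B$. In $[s+2,s+3]\times K$ we have $v\geq1/C$ by Theorem \ref{thm:KS}(ii), and $u\leq Cm(s)$ by \eqref{MP}. The subsolution
$$z:=u-C^2m(s)\,v$$
is therefore nonpositive there. Since $z\leq u$, we have $q_z(s+2)\leq1$. Lemma \ref{lem:layer} gives $q_z(s+3)\leq1/(2M)$, and then (i) gives $q_z(t)\leq1/2$. This implies $m(t)\leq\frac12m(t)+C^2m(s)\|v(t)\|$, as required.
\end{proof}

\section{Proofs of the characterizations}\label{sec:proofs}

Let $\phi$ be a test function on $I$ and let $s\leq t$ belong to $I$. If $P\phi\leq\lambda\phi$ and $\phi$ vanishes on $I\times\partial\O$, then Proposition \ref{pro:comp}(i), applied to $z(\tau,x)=e^{-\lambda\tau}\phi(\tau,x)$, reads
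\begin{equation}\label{sub}
\beta(t)-\beta(s)\geq-\lambda(t-s)+\ln\frac{\|\phi(t)\|}{\|\phi(s)\|}-\ln M.
\end{equation}
If instead $P\phi\geq\lambda\phi$ and $t\geq s+3$, we apply Proposition \ref{pro:comp}(ii) to
$$v(\tau,x)=\frac{e^{|\lambda|-\lambda(\tau-s)}\phi(\tau,x)}{\inf_{[s,s+1]\times B}\phi}$$
and obtain
\begin{equation}\label{super}
\beta(t)-\beta(s)\leq-\lambda(t-s)+\ln\frac{\|\phi(t)\|}{\inf_{[s,s+1]\times B}\phi}+|\lambda|+\ln M'.
\end{equation}

Conversely, every Lipschitz function $\Gamma:\R\to\R$ yields a test function
\begin{equation}\label{test}
\phi:=u\,e^{\Gamma(t)},\qquad\text{with}\qquad P\phi=\Gamma'\phi,\qquad\phi=0\ \text{ on }\R\times\partial\O.
\end{equation}
It satisfies $(b)$ if $\beta+\Gamma$ is bounded above. By \eqref{uK}, it satisfies $(p)$ if $\beta+\Gamma$ is bounded below.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ul r(T)$ and $\ol r(T)$ denote the infimum and the supremum in the statement. They are finite by \eqref{beta}. Given $T>0$, use \eqref{test} with
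$$\Gamma(t):=-\frac1T\int_t^{t+T}\beta\quad\text{ if }I\neq\R^-,\qquad\qquad
\Gamma(t):=-\frac1T\int_{t-T}^t\beta\quad\text{ if }I=\R^-.$$
By \eqref{beta}, $\Gamma$ is Lipschitz and $\beta+\Gamma$ is bounded. For $t\in I$, the number $-\Gamma'(t)$ is one of the quotients $(\beta(s+T)-\beta(s))/T$ with $s,s+T\in I$. Hence
$$\ul r(T)\leq-\mu_{b,p}(I),\qquad\ol r(T)\geq-\lambda_{b,p}(I)\qquad\text{for every }T>0.$$
On the other hand, under $(b)$ and $(p)$ the logarithmic terms in \eqref{sub} and \eqref{super} are bounded independently of $s$ and $t$. Dividing by $T=t-s$ and optimizing over $\lambda$, we find
$$\liminf_{T\to+\infty}\ul r(T)\geq-\mu_{b,p}(I),\qquad\limsup_{T\to+\infty}\ol r(T)\leq-\lambda_{b,p}(I).$$
So the limits exist and have the stated values. They are finite by \eqref{beta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Restricting test functions gives $\mu_{b,p}(\R)\geq\mu_{b,p}(\R^\pm)$. If $\lambda>\max_\pm\mu_{b,p}(\R^\pm)$, then \eqref{sub} gives $\beta(t)-\beta(s)\geq-\lambda(t-s)-C$ whenever $s\leq t$ lie in the same half-line. Splitting at $0$ extends this to all $s\leq t$, with $2C$ in place of $C$. Thus $\mu_{b,p}(\R)\leq\lambda$ by Theorem \ref{thm:main}. For $\lambda_{b,p}$, argue in the same way with \eqref{super}, using \eqref{beta} when $t-s<3$.
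\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The numbers $\ul\beta_\pm,\ol\beta_\pm$ are finite by \eqref{beta}. Fix $s=1$, divide by $t$ and let $t\to+\infty$, in \eqref{sub} under $(p)$ and in \eqref{super} under $(b)$. Since test functions on $\R$ restrict to $\R^+$, we get
$$\mu_p(\R)\geq\mu_p(\R^+)\geq-\ul\beta_+,\qquad\lambda_b(\R)\leq\lambda_b(\R^+)\leq-\ol\beta_+.$$
Next fix $t=-1$, divide by $|s|$ and let $s\to-\infty$, in \eqref{sub} under $(b)$ and in \eqref{super} under $(p)$. This gives
$$\mu_b(\R)\geq\mu_b(\R^-)\geq-\ul\beta_-,\qquad\lambda_p(\R)\leq\lambda_p(\R^-)\leq-\ol\beta_-.$$
For the reverse inequalities, use \eqref{test} with $\Gamma(t)=\lambda t$ on one half-line and $\Gamma(t)=\lambda't$ on the other. The choices are listed below, with $\Lambda>|\lambda|$ larger than the constant in \eqref{beta}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
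\hline
eigenvalue & $\Gamma'=\lambda$ on & $\lambda$ & $\lambda'$ & limit of $\beta+\Gamma$ as $|t|\to\infty$\\
\hline
$\mu_p(\R)$ & $\R^+$ & $\lambda>-\ul\beta_+$ & $-\Lambda$ & $+\infty$\\
$\lambda_b(\R)$ & $\R^+$ & $\lambda<-\ol\beta_+$ & $\Lambda$ & $-\infty$\\
$\mu_b(\R)$ & $\R^-$ & $\lambda>-\ul\beta_-$ & $-\Lambda$ & $-\infty$\\
$\lambda_p(\R)$ & $\R^-$ & $\lambda<-\ol\beta_-$ & $\Lambda$ & $+\infty$\\
\hline
\end{tabular}
\end{center}
We have $\Gamma'\leq\lambda$ in the rows for $\mu_p,\mu_b$ and $\Gamma'\geq\lambda$ in the other two. The last column supplies $(p)$ or $(b)$, as needed. So each listed $\lambda$ is admissible in the definition of the corresponding eigenvalue, and the equalities follow.
\end{proof}

\section{Test functions that are regular up to the boundary}\label{sec:reg}

We now prove the results for the class $\W_{\rm reg}$ when $u$ does not belong to it; see Remark \ref{rk:class}. Inequalities \eqref{sub} and \eqref{super} apply to this smaller class, so only \eqref{test} has to be replaced. Set
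$$A(t):=\int_t^{t+1}\beta,\qquad\psi:=u\,e^{-A},\qquad\tilde P:=P+A'(t).$$
Then $\tilde P\psi=0$. By Lemma \ref{lem:u}, the functions $A'$, $A-\beta$ and $\psi$ are bounded, and $\inf_{\R\times K}\psi>0$ for every compact $K\subset\O$. Let $\kappa$ be the $L^\infty$ norm of the zero order coefficient of $\tilde P$. Since the $a_{ij}$ are continuous, interior regularity \cite[Chapter VII]{Lie} gives $\psi\in W^{1,2}_{r,\mathrm{loc}}(\R\times\O)$ for all $r<\infty$. In particular, $\nabla\psi$ is locally bounded.

\begin{proposition}\label{pro:reg}
For every $\e>0$ there are test functions $\psi_\pm\in\W_{\rm reg}(\R)$ satisfying $(b)$, $(p)$ and
$$\tilde P\psi_+\geq-\e\psi_+,\qquad\tilde P\psi_-\leq\e\psi_-,\qquad\psi_-=0\ \text{ on }\R\times\partial\O.$$
\end{proposition}

This is enough. In \eqref{test}, take $\phi=\psi_-e^{A+\Gamma}$ for the $\mu$'s and $\phi=\psi_+e^{A+\Gamma}$ for the $\lambda$'s. Then $P\phi\leq(\Gamma'+\e)\phi$ and $P\phi\geq(\Gamma'-\e)\phi$ respectively. Conditions $(b)$ and $(p)$ hold under the same assumptions on $\beta+\Gamma$ as before, and we let $\e\to0$.

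We obtain $\psi_\pm$ by gluing $\psi$ to smooth barriers. The second barrier below is of the type introduced by Miller \cite{Mil}.

\begin{lemma}\label{lem:bar}
\begin{enumerate}
\item[(i)] There is $\theta\in\mathcal C^2(\ol\O)$, positive in $\O$ and zero on $\partial\O$, with $\tilde P\theta\leq0$ wherever $d\leq\sigma h/4$.
\item[(ii)] For every $\eta>0$ there are finitely many positive functions $w_j\in\mathcal C^\infty(\ol\O)$ such that $\min_jw_j<\eta$ on $\partial\O$, and $\tilde Pw_j\geq\kappa$ wherever $w_j\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{cone}, each $x\in\O$ lies in a thin ellipsoid $\{\ell>0\}\Subset\O$ centered at $x+he/2$, where $\ell$ is a quadratic polynomial with maximum $1$. The gradient of $\ell$ vanishes only at the center, where $d\geq\sigma h/2$. Hence, for $k\geq3$ large,
$$\tilde P\big((\ell^+)^k\big)\leq(\ell^+)^{k-2}\big(-\alpha k(k-1)|\nabla\ell|^2+Ck\big)\leq0\qquad\text{where }d\leq\sigma h/4.$$
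Countably many such ellipsoids cover $\O$. Let $\theta$ be the sum of the corresponding functions $(\ell^+)^k$, with positive weights small enough for convergence in $\mathcal C^2(\R^N)$.

(ii) By compactness, it suffices to find, for each $\zeta\in\partial\O$, one such function $w$ with $w(\zeta)<\eta$. Choose coordinates in which $\O$ is, near $\zeta$, the region above the graph of an $L$-Lipschitz function. Let $\Sigma:=\{z\neq0:\ z_N\geq-L|z'|\}$. We first construct $\nu\in(0,1)$ and a $\nu$-homogeneous function $\Phi\in\mathcal C^\infty(\R^N\setminus\{0\})$ such that $\Phi(z)\geq|z|^\nu$ and
\begin{equation}\label{Phi}
a_{ij}(t,x)\partial_{ij}\Phi(z)\leq-|z|^{\nu-2}/C\qquad\text{for all $t,x$ and all }z\in\Sigma.
\end{equation}
If $N=1$, take $\Phi=|z|^{1/2}$. If $N\geq2$, let $g:=z_N/|z|$. On the compact set $\Sigma_1:=\Sigma\cap\{|z|=1\}$, the gradient of $g$ vanishes only at $e_N$, where $D^2g=-\mathrm{diag}(1,\dots,1,0)$. So, for $k$ large, $G:=1+e^k-e^{-kg}\geq1$ satisfies
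$$a_{ij}\partial_{ij}G=ke^{-kg}\big(a_{ij}\partial_{ij}g-k\,a_{ij}\partial_ig\,\partial_jg\big)\leq-1/C\qquad\text{on }\Sigma_1.$$
By continuity in $\nu$ and homogeneity, $\Phi:=|z|^\nu G$ satisfies \eqref{Phi} for small $\nu>0$.

Let $y:=\zeta-re_N\notin\ol\O$ with $r>0$ small. The lower order terms of $\tilde P\Phi$ are $O(|z|^{\nu-1})$. Hence there is $\rho\in(0,1)$, independent of small $r$, such that $x-y\in\Sigma$ and $\tilde P[\Phi(\cdot-y)]\geq\kappa$ at all $x\in\O$ with $|x-y|\leq\rho$. Take $w:=\rho^{-\nu}\Phi(\cdot-y)$. Then $w(x)\leq1$ forces $|x-y|\leq\rho$, and $w(\zeta)\to0$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:reg}]
If $S$ is smooth, concave and $1$-homogeneous, the chain rule and Euler's identity give
\begin{equation}\label{chain}
\tilde P\,S(f_1,\dots,f_n)\geq\sum_j\partial_jS(f_1,\dots,f_n)\,\tilde Pf_j.
\end{equation}
The inequality is reversed if $S$ is convex. We use the regularized minimum
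$$S(s):=\int\min_j(\xi_js_j)\,\varrho(\xi)\,d\xi,\qquad s\in(0,\infty)^n,$$
where $\varrho$ is a smooth probability density with compact support in $(1,2)^n$. This function is smooth, concave, $1$-homogeneous and nondecreasing in each variable. It satisfies $\min s\leq S\leq2\min s$ and $\sum_j\partial_jS\geq1$. Moreover, $\partial_jS=0$ wherever $s_j>2\min s$.

Take the functions $w_j$ of Lemma \ref{lem:bar}(ii) with $\eta=1/2$, and put $V:=1+S(w_1,\dots,w_n)$. By \eqref{chain}, $\tilde PV\geq-\kappa+\kappa=0$ wherever $\min_jw_j<1/2$. Fix a compact set $K$, with $B\subset K\subset\O$, outside which $\tilde PV\geq0$ and $\tilde P\theta\leq0$. Since $\tilde PV$ is bounded and $\inf_{\R\times K}\psi>0$, we can choose $\delta>0$ so small that $f_\pm:=\psi\pm\delta V$ satisfy
\begin{gather*}
\tilde Pf_+\geq-\e f_+\ \text{ in }\R\times\O,\qquad\tilde Pf_-\leq0\ \text{ in }\R\times(\O\setminus K),\\
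\tilde Pf_-\leq\e f_-\ \text{ and }\ f_->2\delta\theta\ \text{ in }\R\times K.
\end{gather*}

{\em The supersolution.} Let $R:=2\sup f_+$, take new functions $w_1,\dots,w_{n'}$ from Lemma \ref{lem:bar}(ii) with $\eta=\delta/(2R)$, and set
$$\psi_+:=S(f_+,Rw_1,\dots,Rw_{n'}).$$
This function is bounded and has a positive infimum. The term containing $w_j$ contributes to \eqref{chain} only where $Rw_j\leq2f_+$, hence only where $w_j\leq1$, and there it is nonnegative. By Euler's identity, $\tilde P\psi_+\geq-\e f_+\partial_1S\geq-\e\psi_+$. Near $\partial\O$ we have $f_+\geq\delta>2\min_jRw_j$. There $\psi_+$ does not depend on $f_+$, and it is a function of $x$ alone, smooth up to the boundary.

{\em The subsolution.} Let $F$ be smooth and convex, with $F(r)=1$ for $r\leq0$ and $F(r)=r$ for $r\geq2$. Then $F\geq1$, $0\leq F'\leq1$ and $F-rF'\geq0$. Hence $(s_1,s_2)\mapsto s_2F(s_1/s_2)$ is convex, $1$-homogeneous and nondecreasing in each variable on $\{s_2>0\}$. Set
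$$\psi_-:=\delta\theta\,F\Big(\frac{f_-}{\delta\theta}\Big),\qquad\text{so that}\qquad\delta\theta\leq\psi_-\leq\delta\theta+\psi.$$
Near $\R\times K$ we have $\psi_-=f_-$, and outside $\R\times K$ the reverse of \eqref{chain} gives $\tilde P\psi_-\leq0$. Thus $\tilde P\psi_-\leq\e\psi_-$ everywhere. Finally, for every compact interval $J$, we have $f_-<0$ near $J\times\partial\O$, so that $\psi_-=\delta\theta$ there.

Both functions inherit the interior regularity of $\psi$ and are of class $\mathcal C^2$ up to the boundary. They therefore belong to $\W_{\rm reg}(\R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNR} H.~Berestycki, G.~Nadin, L.~Rossi, {\em Generalized principal eigenvalues for parabolic operators in bounded domains}, arXiv:2502.16522 (2025). Statements are numbered as in the arXiv version.

\bibitem{BNV} H.~Berestycki, L.~Nirenberg, S.~R.~S.~Varadhan, {\em The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

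\bibitem{BR} H.~Berestycki, L.~Rossi, {\em Generalizations and properties of the principal eigenvalue of elliptic operators in unbounded domains}, Comm. Pure Appl. Math. 68 (2015), 1014--1065.

\bibitem{BVGN} B.~F.~Bylov, R.~E.~Vinograd, D.~M.~Grobman, V.~V.~Nemytskii, {\em Theory of Lyapunov Exponents and its Applications to Problems of Stability} (in Russian), Nauka, Moscow, 1966.

\bibitem{DS} D.~De Silva, O.~Savin, {\em On the parabolic boundary Harnack principle}, arXiv:2105.05692 (2021).

\bibitem{Gar} N.~Garofalo, {\em Second order parabolic equations in nonvariational form: boundary Harnack principle and comparison theorems for nonnegative solutions}, Ann. Mat. Pura Appl. 138 (1984), 267--296.

\bibitem{Hus} J.~H\'uska, {\em Exponential separation and principal Floquet bundles for linear parabolic equations on general bounded domains: nondivergence case}, Trans. Amer. Math. Soc. 360 (2008), 4639--4679.

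\bibitem{HPS} J.~H\'uska, P.~Pol\'a\v{c}ik, M.~V.~Safonov, {\em Harnack inequalities, exponential separation, and perturbations of principal Floquet bundles for linear parabolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 711--739.

\bibitem{Kry} N.~V.~Krylov, {\em Sequences of convex functions and estimates of the maximum of the solution of a parabolic equation}, Siberian Math. J. 17 (1976), 226--236.

\bibitem{KS} N.~V.~Krylov, M.~V.~Safonov, {\em A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{LLW} Y.~Li, Y.~Lou, Z.-C.~Wang, {\em Qualitative properties of the principal Floquet bundle and their applications}, arXiv:2609.26385 (2026).

\bibitem{Lie} G.~M.~Lieberman, {\em Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MS} J.~Mierczy\'nski, W.~Shen, {\em Spectral Theory for Random and Nonautonomous Parabolic Equations and Applications}, Chapman \& Hall/CRC, 2008.

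\bibitem{Mil} K.~Miller, {\em Barriers on cones for uniformly elliptic operators}, Ann. Mat. Pura Appl. 76 (1967), 93--105.

\bibitem{NR} G.~Nadin, L.~Rossi, {\em Propagation phenomena for time heterogeneous KPP reaction-diffusion equations}, J. Math. Pures Appl. 98 (2012), 633--653.

\bibitem{Tso} K.~Tso, {\em On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations 10 (1985), 543--553.

\end{thebibliography}

\end{document}
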